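\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{enumerate,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\kb}{\overline{k}}
\newcommand{\del}{\partial}
\newcommand{\pu}{\{\!\{t\}\!\}}
\newcommand{\Gal}{\operatorname{Gal}}
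\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frac}{\operatorname{Frac}}

\title{Classification of the Parameterized Differential Galois Groups over $k((t))(x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all linear differential algebraic groups that are parameterized Galois groups over $k((t))(x)$, for every field $k$ of characteristic zero. Up to twisting by a torsor, they are the groups generated by finite chains of explicit commutative subgroups. In particular, a linear algebraic group occurs if and only if its identity component is perfect. We also prove the latter statement over $K(x)$ for every field $K$ of characteristic zero with a nonzero derivation, provided that the group is connected or $K$ is algebraically closed.
\end{abstract}
\textit{2020 Mathematics Subject Classification.} 12H05, 12H25, 14G22, 20G15, 34M50.

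\section*{Introduction}
The Galois group of a linear differential equation records the algebraic relations among its solutions. When the coefficients depend on a parameter $t$, the theory of Cassidy and Singer \cite{CS} also takes the $t$-derivatives of the solutions into account. The resulting parameterized Galois group is a linear differential algebraic group: a group of matrices cut out by differential equations in $t$. The inverse problem is to list the groups that arise over a given field.

Over $U(x)$, with $U$ a universal differential field, a group occurs exactly when it is differentially finitely generated, that is, has a finitely generated Kolchin-dense subgroup. This is due to Mitschi and Singer \cite{MS12} and Dreyfus \cite{Dre}. Singer \cite{Sin} showed that a linear algebraic group has this property exactly when its identity component is perfect, that is, has no quotient $\mathbb G_a$ or $\mathbb G_m$. He asked whether such groups still occur when $U$ is only differentially closed or algebraically closed.

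Now let $K=k((t))$ and $\delta=\del/\del t$. Maier \cite{Mai} used patching to realize the split connected semisimple groups over $K(x)$. In \cite{Bac}, she removed the splitting hypothesis, and realized further groups, including those generated by finitely many unipotent $\Kb$-points. She also classified the subgroups of $\mathbb G_a$ and $\mathbb G_m$ that occur over $\Kb(x)$. It turned out that the Kolchin closure of $\langle t\rangle\le\mathbb G_m$ does not occur, so the answer over $U(x)$ does not carry over. To our knowledge, these are the strongest earlier results over $K(x)$.

We solve the inverse problem over $K(x)$ for all linear differential algebraic groups. Fix a large differentially closed field $U\supseteq\Kb$. For $N\in\Kb^{n\times n}$, let $C(N)$ be the smallest Kolchin-closed subgroup of $\GL_n(U)$ whose Lie algebra contains $N$. An \emph{elementary pair} is either
\[
(C(N),\exp(\ell N))\ \text{ with }\ell\in U,\ \delta\ell\in\Kb,
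\]
or $(\langle h\rangle,1)$ with $h\in\GL_n(\Kb)$ of finite order. A \emph{chain} is a finite sequence $(C_1,g_1),\dots,(C_r,g_r)$ of elementary pairs. Its \emph{group} is the Kolchin closure of the group generated by
\[
C_1,\quad g_1^{-1}C_2\,g_1,\quad\dots,\quad (g_{r-1}\cdots g_1)^{-1}C_r\,(g_{r-1}\cdots g_1).
\]
Our main result is Theorem \ref{main}:

\begin{thm*}
A linear differential algebraic group $\G\le\GL_n$ over $k((t))$ is a parameterized Galois group over $k((t))(x)$ if and only if there is a $g\in\GL_n(U)$ such that the coset $g\G$ is defined over $k((t))$ and $g\G g^{-1}$ is the group of a chain.
\end{thm*}

Example \ref{example} shows that this yields both new groups and new obstructions. For algebraic groups the criterion simplifies, and we can also treat other fields, such as $\Q(t)$ (Corollary \ref{algebraic}):

\begin{thm*}
Let $K$ be a field of characteristic zero with a nonzero derivation, and let $\G$ be a linear algebraic group over $K$. Suppose that $K=k((t))$ with $\del/\del t$, or that $K$ is algebraically closed, or that $\G$ is connected. Then $\G$ is a parameterized Galois group over $K(x)$ if and only if $\G^\circ$ is perfect.
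\end{thm*}

This answers Singer's question about the base field, although not by the purely algebraic argument he hoped for.

Section \ref{s1} collects background, and Section \ref{s2} studies chains. In Section \ref{s3} we realize the group of a chain. We follow the patching and descent strategy of \cite{HH,Mai,Bac}, but with nested patches. In Section \ref{s4} we cut the projective line into discs and annuli on which a given equation has a normal form. Section \ref{s5} extracts a chain from these normal forms, in a non-archimedean counterpart of the density theorems of Ramis and Dreyfus. Algebraic groups are treated in Section \ref{s6}.

\section{Solutions and their Galois groups}\label{s1}
All fields have characteristic zero. Unless stated otherwise, $K=k((t))$, $\delta=\del/\del t$, $\del=\del/\del x$ and $F=\Kb(x)$. Recall that $\Kb$ is the union of the fields $k'((t^{1/m}))$ with $k'\subseteq\kb$ finite over $k$.

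Let $U\supseteq\Kb$ be a saturated differentially closed field of cardinality greater than that of $K$. Fix $\log t\in U$ with derivative $1/t$. We identify linear differential algebraic groups with their $U$-points. The words \emph{closed} and \emph{dense} refer to the Kolchin topology. A closed set is defined over $K$ (or $\Kb$) if and only if it is stable under the $\delta$-automorphisms of $U$ over that field.

We use the Galois theory of \cite{CS} and \cite[Section 8]{GGO}; see also \cite[Section 1]{Mai}. Let $\del y=Ay$ be an equation over a field $L$ with commuting derivations $\del,\delta$. A \emph{solution} is a fundamental matrix $Y$ in a $\del\delta$-field extension of $L$ with no new $\del$-constants. The $\delta$-algebra $L\{Y,Y^{-1}\}$ is then $\del$-simple; it is a PPV-ring. The map $\sigma\mapsto Y^{-1}\sigma(Y)$ identifies its automorphism functor with a linear differential algebraic group $\Gal(Y/L)\le\GL_n$. This group is compatible with extension of the constants, and its invariants in $\Frac L\{Y,Y^{-1}\}$ are the elements of $L$. The groups $\Gal(Y/L)$ are the \emph{parameterized Galois groups over $L$}. This property of a group does not depend on its embedding in $\GL_n$ \cite[Section 1]{Bac}.

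An \emph{overfield} is a $\del\delta$-field containing $F$ whose $\del$-constants are $\Kb$. Let $L$ be an overfield. Let $\rho$ be a differential representation of $\GL_n$ and $\lf$ a line in it, both defined over $\Kb$. Considering ratios of coordinates, we obtain
\begin{equation}\label{line}
\rho(Y)\lf\text{ is defined over }L\iff \Gal(Y/L)\text{ stabilizes }\lf .
\end{equation}
By the differential Chevalley theorem \cite{MO}, every closed subgroup of $\GL_n$ defined over $\Kb$ is the stabilizer of such a line.

For solutions $Y,Y'$ and $g\in\GL_n(U)$, we write $Y\xrightarrow{g}Y'$ \emph{over $L$} if $Y\mapsto Y'g$ defines a $\del\delta$-isomorphism of $L\otimes_{\Kb}U$-algebras
\[
L\{Y,Y^{-1}\}\otimes_{\Kb}U\longrightarrow L\{Y',Y'^{-1}\}\otimes_{\Kb}U .
\]
This relation passes to smaller overfields containing the entries of $A$. It implies $\Gal(Y'/L)=g\Gal(Y/L)g^{-1}$. If $\rho(Y)\lf$ is defined over $L$, it also implies
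\begin{equation}\label{transport}
\rho(Y)\lf=\rho(Y')\rho(g)\lf .
\end{equation}
In that case $\rho(g)\lf$ is defined over both $U$ and an overfield, hence over $\Kb$.

Call a finitely generated subgroup $\Theta\le(L,+)$ \emph{independent} if no nonzero $\varphi\in\Theta$ satisfies $\del\varphi=\del f/f$ with $f\in L^\times$. Form the group algebra $L[e^\Theta]$, with $\del e^\varphi=(\del\varphi)e^\varphi$ and $\delta e^\varphi=(\delta\varphi)e^\varphi$. By the Kolchin--Ostrowski theorem it is $\del$-simple, and its fraction field $L(e^\Theta)$ is an overfield. A solution is \emph{exponential over $L$} if it has the form $Qe^\Phi$, where $Q\in\GL_n(L)$ and $\Phi$ is diagonal with entries in an independent group.

A \emph{twist} of a group $\G\le\GL_n$ over $K$ is a group $g\G g^{-1}$ such that $g\G$ is defined over $K$. It is again defined over $K$.

\begin{lem}\label{twist}
Let $\G\le\GL_n$ be defined over $K$.
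\begin{enumerate}[a)]
\item If $\G=\Gal(Y/K(x))$ and $Y_0$ is another solution of the same equation, then $\Gal(Y_0/K(x))$ is a twist of $\G$.
\item If a twist of $\G$ is a parameterized Galois group over $K(x)$, then so is $\G$.
\end{enumerate}
\end{lem}
\begin{proof}
a) PPV-extensions of $U(x)$ are unique up to isomorphism \cite{CS}. The matrices $g$ for which $Y\mapsto Y_0g$ is such an isomorphism form a coset $g\G$. This coset is stable under the automorphisms of $U/K$.

b) Let $R_0=K(x)\{Y_0,Y_0^{-1}\}$ have group $\G_0=g\G g^{-1}$. Let $X$ be the matrix of coordinate functions on $P=g\G=\G_0g$. Put $Y=Y_0X$ and
\[R=K(x)\{Y,Y^{-1}\}\subseteq R_0\otimes_KK\{P\}.\]
Over $U$, identify $P$ with $\G_0$ by means of $g$. Then $R\otimes U$ is the image of the coaction of $\G_0$ on $R_0\otimes U$, which is injective. So $Y\mapsto Y_0g$ is an isomorphism $R\otimes U\cong R_0\otimes U$. Hence $R$ is $\del$-simple with constants $K$, and its group is $\G$.
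\end{proof}

\section{Chains of elementary subgroups}\label{s2}
Let $N\in\Kb^{n\times n}$ have Jordan decomposition $N_s+N_n$, and let $\Lambda\le\Kb$ be the additive group generated by its eigenvalues. For $\ell\in U$, a \emph{value of $\exp(\ell N)$} is a matrix $\chi(N_s)\exp(\ell N_n)$, where $\chi\colon\Lambda\to U^\times$ is a homomorphism with $\delta\chi(\lambda)=\delta(\ell\lambda)\chi(\lambda)$. Let $C(N)$ be the set of all values of $\exp(cN)$ with $\delta c=0$.

\begin{lem}\label{CN}
$C(N)$ is a connected commutative closed subgroup defined over $\Kb$. It is the smallest closed subgroup whose Lie algebra contains $N$.
\end{lem}
\begin{proof}
The pairs $(c,\chi)$ form a closed subgroup $\mathcal E$ of $\mathbb G_a\times\operatorname{Hom}(\Lambda,\mathbb G_m)$, and $C(N)$ is its image under a homomorphism defined over $\Kb$. The equations of $\mathcal E$ express the derivatives of the coordinates as polynomials in the coordinates. So every closed subgroup of $\mathcal E$ is its intersection with an algebraic subgroup. The tangent vector $(1,\Lambda\hookrightarrow U)$ lies in $\Lie\mathcal E$, maps to $N$, and is tangent to no proper algebraic subgroup. This proves minimality, which implies connectedness.
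\end{proof}

\begin{Def}
An \emph{elementary pair} is either $(C(N),g)$, where $g$ is a value of $\exp(\ell N)$ and $\delta\ell\in\Kb$, or $(\langle h\rangle,1)$, where $h\in\GL_n(\Kb)$ has finite order. A \emph{chain} is a sequence $(C_i,g_i)_{1\le i\le r}$ of elementary pairs. It is \emph{connected} if all its pairs are of the first kind. Put $\gamma_i=g_i\cdots g_1$ and $\gamma_0=1$. The \emph{endpoint} of the chain is $\gamma_r$. Its \emph{group} is the smallest closed subgroup containing all $\gamma_{i-1}^{-1}C_i\gamma_{i-1}$.
\end{Def}

\begin{lem}\label{chains}
\begin{enumerate}[a)]
\item The group $\Hc$ of a chain and the coset $\gamma_r\Hc$ are defined over $\Kb$.
\item The closed subgroup generated by the groups of finitely many (connected) chains is the group of a (connected) chain.
\end{enumerate}
\end{lem}
\begin{proof}
a) An automorphism $\sigma$ of $U/\Kb$ changes $\ell$ by a constant, so $\sigma(g_i)\in g_iC_i$. By induction, $\sigma(\gamma_i)\in\gamma_i\Hc$ for all $i$. Both claims follow.

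b) Since $g_i$ centralizes $C_i$, appending $(C_r,g_r^{-1}),\dots,(C_1,g_1^{-1})$ preserves the group and makes the endpoint $1$. Now concatenate.
\end{proof}

For $s\ge0$, put $j_s(g)=\sum_{i\le s}\delta^i(g)\epsilon^i/i!$, a matrix over $U[\epsilon]/(\epsilon^{s+1})$. For a closed subgroup $\G$, let $\G_s$ be the Zariski closure of $j_s(\G)$. These algebraic groups determine $\G$, and $j_s(\Lie\G)$ spans $\Lie\G_s$. The next lemma rests on a reduction of Kovacic that is also used in \cite[Section 3]{Sin}.

\begin{lem}\label{frattini}
Let $\G$ be differentially finitely generated.
\begin{enumerate}[a)]
\item There is an $s$ such that every closed subgroup $\Hc\le\G$ with $\Hc_s=\G_s$ equals $\G$.
\item Suppose that a directed family of connected closed subgroups, together with a set $S$, generates a dense subgroup of $\G$. Then so does one member of the family together with $S$.
\end{enumerate}
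\end{lem}
\begin{proof}
a) The kernel of the surjection $\G_{s+1}\to\G_s$ is a subspace of $\epsilon^{s+1}\mathfrak{gl}_n$, on which $\G_{s+1}$ acts through $\G_0$. Let $R_s$ be the unipotent radical of $\G_s$. Then $P=\G_s/R_s$ is independent of $s$. The simple constituents of the $P$-module $V_s=R_s/[R_s,R_s]$ are among the finitely many constituents of the $\G_0$-module $\mathfrak{gl}_n$.

By the Levi decomposition, $\G_s/[R_s,R_s]\cong V_s\rtimes P$. If $r$ elements generate a dense subgroup of $\G$, then $V_s$ is generated by $r$ vectors as a $P$-module. So $\dim V_s$ is bounded, and we can fix $s$ such that $V_{s'}\to V_s$ is bijective for all $s'\ge s$.

If $\Hc_s=\G_s$, then $\Hc_{s'}$ maps onto $\G_{s'}/[R_{s'},R_{s'}]$. Hence $\Hc_{s'}\cap R_{s'}$ maps onto $V_{s'}$. It therefore equals the nilpotent group $R_{s'}$. Thus $\Hc_{s'}=\G_{s'}$ for all $s'\ge s$.

b) Choose a member $\Hc$ with $\dim\Hc_s$ maximal. Then $\Hc_s$ contains $\Hc'_s$ for every member $\Hc'$, and a) applies.
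\end{proof}

\section{Patching along nested annuli}\label{s3}
Equip $\Kb$ with a $t$-adic absolute value. For a connected affinoid $\Omega\subset\PP^1$, let $M(\Omega)$ be the field of meromorphic functions on $\Omega$ that are defined over some finite extension of $K$. Both derivations extend by continuity, and $M(\Omega)$ is an overfield.

\begin{lem}\label{block}
Let $(C,g)$ be an elementary pair and $z$ a coordinate on $\PP^1$ over $\Kb$. There is an equation over $F$ with solutions $Y^\infty$ and $Y^0$, analytic and invertible near $z=\infty$ and $z=0$ respectively, with the following property. For $\Omega=\{r\le|z|\le r^{-1}\}$ with $r$ small,
\[\Gal(Y^\infty/M(\Omega))=C\qquad\text{and}\qquad Y^\infty\xrightarrow{g}Y^0\ \text{ over }M(\Omega).\]
Here the solutions are viewed on the two boundary circles of $\Omega$. As series in $z^{\mp1}$, they are defined over a finite extension of $K$ and do not depend on the choice of $z$.
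\end{lem}
\begin{proof}
Put $L=M(\Omega)\subseteq\Kb((z-2))$. Suppose first that $C=\langle h\rangle$ has order $m$. Write $h=\zeta^D$, with $\zeta$ a primitive $m$-th root of unity and $D$ diagonalizable with integer eigenvalues. The function $f=((z-2)/(z-3))^{1/m}$ has degree $m$ over $L$. Take branches of $f^D$ at $\infty$ and at $0$.

Now let $C=C(N)$ and $g=\chi(N_s)\exp(\ell N_n)$. Write $\delta\ell=\delta a+c/t$ with $a\in\Kb$ and $c\in\kb$. Let
\[
w^\infty=\frac a{1-z}+c\log\frac{z-t}{z-1}+\frac1{z-2}+\log\frac{z-2}{z-3},
\]
expanded at $\infty$ with constant term zero. Let $w^0$ be the power series in $z$ with constant term zero and the same rational derivative. Put $Y^\infty=\exp(w^\infty N)$ and $Y^0=\exp(w^0N)$.

Applying $\delta$ to the coefficients of $w^\infty$ gives $\delta a/(1-z)-c/(z-t)$. The value of this function at $z=0$ is $\delta\ell$. The coefficientwise derivation differs from $\delta$ by an $F$-multiple of $\del$. Hence $\delta w^\infty\in F$ and $\delta w^\infty=\delta w^0+\delta\ell$.

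Let $w$ be either series. At $z=2$, the form $dw$ has a double pole and a nonzero residue. The residue shows that $w$ is transcendental over $L$. The double pole shows that $\Lambda w$ is independent over $L(w)$, since an element of $L$ that is a logarithmic derivative in $L(w)$ is one in $L$ (compare leading coefficients in $w$). So the substitution
\[w^\infty\mapsto w^0+\ell,\qquad e^{\lambda w^\infty}\mapsto\chi(\lambda)e^{\lambda w^0}\]
is well defined, and it gives $Y^\infty\xrightarrow{g}Y^0$. Likewise, the $\del\delta$-automorphisms of $L[w,e^{\Lambda w}]\otimes U$ over $L\otimes U$ are given exactly by the points of the group $\mathcal E$ of Lemma \ref{CN}. Hence the Galois group is $C(N)$.
\end{proof}

\begin{thm}\label{sufficient}
If the group $\G$ of a chain is defined over $K$, then it is a parameterized Galois group over $K(x)$.
\end{thm}
\begin{proof}
Let the chain be $(C_i,g_i)_{1\le i\le r}$. Choose a finite Galois extension $K'=K(b)$ over which the corresponding data $Y_i^\infty,Y_i^0$ of Lemma \ref{block} are defined. Choose radii $r_0>\dots>r_r$ in $|K^\times|$ such that:
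\begin{itemize}
\item the closed discs of radius $r_0$ about the conjugates of $b$ are disjoint;
\item $\Omega_i=\{r_i\le|x-b|\le r_{i-1}\}$ is as in Lemma \ref{block} for the $i$-th pair, in a coordinate $(x-b)/t^{m_i}$.
\end{itemize}
Let $\Omega_{r+1}=\{|x-b|\le r_r\}$. Let $\Omega_0$ be the complement of the open discs of radius $r_0$ about the conjugates of $b$. Put $S_i=\Omega_i\cap\Omega_{i+1}$ and $Y_0^0=Y_{r+1}^\infty=1$.

The transition matrices $Y_i^0(Y_{i+1}^\infty)^{-1}$ on the circles $S_i$, together with their Galois conjugates, define a vector bundle on $\PP^1_{K'}$ with a semilinear action of $\Gal(K'/K)$. It is algebraic by rigid GAGA \cite{FvdP}. By Hilbert's Theorem 90, it has an invariant basis of rational sections. We obtain $Z_i\in\GL_n(M(\Omega_i))$, defined over $K'$, such that $Y=Z_0$ is invariant and
\[Z_iY_i^0=Z_{i+1}Y_{i+1}^\infty\quad\text{on }S_i\qquad(0\le i\le r).\]
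These identities and their conjugates extend $A=\del(Y)Y^{-1}$ meromorphically to $\PP^1$. Being invariant, $A$ has entries in $K(x)$. The invariant meromorphic functions on $\Omega_0$ have $\del$-constants $K$, so $Y$ is a solution over $K(x)$.

It remains to show that $\Gal(Y/F)=\G$. Consider a line $\rho(Y)\lf$ as in \eqref{line}. On $S_0$ it equals $\rho(Z_1Y_1^\infty)\lf$. So it extends meromorphically to $\Omega_1$ if and only if $C_1$ stabilizes $\lf$. In that case, by \eqref{transport}, the extension restricts on $S_1$ to
\[\rho(Z_1Y_1^0)\rho(g_1)\lf=\rho(Z_2Y_2^\infty)\rho(g_1)\lf.\]
Continuing, we see that $\rho(Y)\lf$ extends to the disc about $b$ if and only if each $C_i$ stabilizes $\rho(\gamma_{i-1})\lf$. This says that $\G$ stabilizes $\lf$. As $\G$ is defined over $K$, the conjugate discs give the same condition. Thus $\rho(Y)\lf$ is defined over $F$ if and only if $\G$ stabilizes $\lf$. So $\Gal(Y/F)$ and $\G$ stabilize the same lines, and they are equal.
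\end{proof}

\section{Normal forms on discs and annuli}\label{s4}
We use the Berkovich projective line over the completion of $\Kb$; see \cite{BPR}. A \emph{vertex set} is a finite set of points of type 2 whose complement is a disjoint union of open discs and finitely many open annuli, called its \emph{components}. Every finite set of points of type 2 lies in a vertex set, and one can arrange that finitely many given $\Kb$-points lie in discs. The adjacency graph of vertices and components is a tree.

For a point $\eta$ of type 2, choose a coordinate $u$ in which $\eta$ is the Gauss point. Let $(\Lc,d/du)$ be a differential field containing $k(u)$, whose constants $k'\subseteq\kb$ are finite over $k$. Put
\[\Lc\pu=\bigcup_{k''/k'\text{ finite},\ m\ge1}(\Lc\otimes_{k'}k'')((t^{1/m})).\]
This is an overfield, with $\del=(\del u)\frac d{du}$ and $\delta=\frac d{dt}+(\delta u)\frac d{du}$. The \emph{polar part} of an element is the sum of its terms with negative exponent of $t$. We set $F_\eta=k(u)\pu$.

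For an open disc or annulus $W$, let $F_W$ be the fraction field of the ring of bounded analytic functions on $W$ that are defined over some finite extension of $K$. The components $W$ adjacent to a vertex $\eta$ correspond to the points of the $u$-line $\PP^1(\kb)$. If $v\in k'(u)$ is a local parameter at such a point, expansion in $t$ embeds both $F_\eta$ and $F_W$ in $k'((v))\pu$. These are the patching fields of \cite{HH}, up to extension of constants and completion at $\eta$.

Fix an equation $\del y=Ay$ over $F$. Call $W$ \emph{good} if it has a coordinate $z$, so that $W=\{|z|<1\}$ or $W=\{|t^\alpha|<|z|<1\}$, such that over a finite extension of $F_W$ the equation is gauge equivalent to
\begin{equation}\label{normal}
\del y=\Big(\del\Phi+N\frac{\del z}z\Big)y,\qquad \Phi\text{ diagonal},\quad N\in\Kb^{n\times n},\quad N\Phi=\Phi N .
\end{equation}
The next proposition is a version of the Hukuhara--Turrittin--Levelt theorem. The splitting argument is classical. Its use at all Berkovich points, followed by compactness, is modelled on Kedlaya's work \cite{Ked10,Ked15}, where closely related statements are proved.

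\begin{prop}\label{local}
\begin{enumerate}[a)]
\item Let $\eta$ be of type 2. There are an integer $m$ and a domain $R$, \'etale over $k[u]$, such that over $R((t^{1/m}))$ the equation is equivalent to a direct sum of systems $dy/du=(\omega_j+B_j)y$. Here $\omega_j$ is a scalar equal to its polar part, and $B_j$ has entries in $R[[t^{1/m}]]$.
\item There is a vertex set all of whose components are good. It can be chosen so that a given $\Kb$-point lies in an arbitrarily small disc component.
\end{enumerate}
\end{prop}
\begin{proof}
We use three kinds of valued fields $\Fc\supseteq F$, with valuation ring $\Oc$ and maximal ideal $\mf$. Each carries a derivation $f\mapsto f'$ and an $\Oc$-submodule $I$ containing all $f'/f$.
\begin{enumerate}[(I)]
\item At a point of type 2, let $\Oc$ be the union of the rings $R[[t^{1/m}]]$, with $R\subseteq\overline{k(u)}$ \'etale over $k[u]$. Use $d/du$ and $I=\Oc$.
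\item Let $z$ be a coordinate. Order the monomials $z^pt^q$ ($p,q\in\Q$) by their size as $|z|\to0$, or at a fixed radius outside $|\Kb^\times|$, or as $|z|\to1^-$. These cases describe $\Kb$-points, points of type 3, and directions at points of type 2. Let $\Oc$ be the union of the rings $k'[[\mu_1,\dots,\mu_d]]$ of series in finitely many monomials $\mu_i<1$, with $k'/k$ finite. It is a valuation ring by Dickson's lemma. Use $z\,d/dz$ and $I=\Oc$.
\item At a point of type 4, given by nested closed discs $D_j$ of radii $r_j\searrow r>0$, let $\Fc$ consist of the functions analytic on some $D_j$ and defined over a finite extension of $K$. Each has constant absolute value on $D_j$ for large $j$. Use $d/dx$ and $I=\{f:|f|<1/r\}$.
\end{enumerate}
In each case, the residue field is algebraically closed and the value group is divisible. If $c\notin I$, then $c^{-1}I\subseteq\mf$, and the following holds.
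\begin{itemize}
\item[$(*)$] Any finite subset of $\Oc$ lies in a complete normed subring of $\Oc$, with norm bounded by $1$, in which its members from $\mf$ have norm $<1$ and the operator $\theta f=c^{-1}f'$ has norm $<1$.
\end{itemize}
In (I), use the $t$-adic norm. In (II), use the Gauss norm at a radius where all $|\mu_i|<1$. In (III), use the functions bounded by $1$ on $D_j$ for large $j$, noting that $|c|\ge1/r>1/r_j$.

\emph{Claim: every system over $\Fc$ is a direct sum of systems with matrices $\omega+B$, where $\omega$ is scalar and $B$ has entries in $I$.}

We argue by induction on $n$. Subtracting a scalar, we may assume that the trace is zero. A cyclic vector gives an equation $y^{(n)}+a_1y^{(n-1)}+\dots+a_ny=0$. Choose $c$ of valuation $\min_i\operatorname{val}(a_i)/i$, or any nonzero $c\in I$ if all $a_i$ vanish. In the variables $y^{(i)}/c^i$, the matrix is
\[cA_0-(c'/c)\operatorname{diag}(0,\dots,n-1),\]
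with $A_0$ a companion matrix over $\Oc$. If $c\in I$, we are done.

Otherwise $A_0$ is not nilpotent modulo $\mf$. A gauge transformation changes the trace by a logarithmic derivative, so $\operatorname{tr}A_0\in\mf$. Hence the reduction of $A_0$ has two distinct eigenvalues. After a transformation in $\GL_n(\Oc)$, the system reads
\[\theta y=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}y,\]
where modulo $\mf$ the off-diagonal blocks vanish and the diagonal blocks have disjoint spectra. The operator $X\mapsto A_{22}X-XA_{11}$ is invertible over $\Oc$. By $(*)$ and the contraction principle, the equation
\[A_{22}X-XA_{11}=\theta X-A_{21}+XA_{12}X\]
has a solution over $\Oc$, which necessarily vanishes modulo $\mf$. Its graph is a subsystem. Exchanging the blocks gives a complementary one, and the claim follows.

Case (I) gives a). It also shows that almost all residue discs at $\eta$ are good with $N=0$. Indeed, $R$ embeds in some $k'[[u-u_0]]$ for almost all $u_0\in\kb$. There $\omega_j$ has a primitive, and $dy/du=B_jy$ has a fundamental matrix over $k'[[u-u_0,t^{1/m}]]$.

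In case (III), the entries of $B$ are smaller than $1/r_j$ on $D_j$ for large $j$. As the residue characteristic is zero, the Taylor series of a fundamental matrix of $y'=By$ converges on $D_j$, and so does a primitive of $\omega$. Thus the point lies in a good disc. The same holds at points of type 1 outside $\PP^1(\Kb)$, since $A$ has no pole there.

In case (II), we may assume that the constant term $B_0$ of $B$ has semisimple part $\operatorname{diag}(b_i)$. The operator $p-\operatorname{ad}B_0$ is invertible on the span of the matrix units $E_{ij}$ with $b_i-b_j\ne p$. Proceeding in order of decreasing Gauss norm, we can therefore remove all terms $z^pt^qE_{ij}$ with $p\ne b_i-b_j$ by a convergent product of gauge transformations. Choose $d_i\in\Q$ with $d_i-d_j=b_i-b_j$ whenever the latter is rational. The transformation $\operatorname{diag}(z^{d_i})$ now produces a matrix over $\Kb$. Termwise integration gives $\omega=\varphi'+\omega_0$ with $\omega_0\in\Kb$. We obtain \eqref{normal} on a disc or annulus on which the finitely many $\mu_i$ involved have absolute value $<1$.

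So every point not of type 2 has a good neighborhood. Every point of type 2 has a neighborhood consisting of the point itself, good discs with $N=0$, and finitely many good annuli. By compactness, finitely many of these neighborhoods cover. Choose a vertex set containing their boundary points and their distinguished points of type 2. Arrange that the finitely many centers $z=0$ of discs with $N\neq0$ lie in disc components, and that the given point lies in a small one.

Each component $W'$ then lies in a good $W$, and we check that $W'$ is good. This is clear if $N=0$ or if $W'$ contains the center of $W$. Otherwise $z=cz_1^j(1+f)$ on $W'$, with $z_1$ a coordinate of $W'$ and $|f|<1$. The function $\log(1+f)$ is bounded on $W'$. Diagonalize $N_s$ without changing $\Phi$, add $N_s\log(1+f)$ to $\Phi$, and apply the gauge transformation $\exp(N_n\log(1+f))$. This gives \eqref{normal} on $W'$.
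\end{proof}

We also need a variant of the intersection property \cite[Prop. 6.3]{HH}.

\begin{lem}\label{glue}
Fix a vertex set. Let $f_\eta\in F_\eta$ and $f_W\in F_W$ be given for all vertices and components, and suppose they agree for every adjacent pair. If each $f_\eta$ satisfies a nontrivial algebraic $\del$-differential equation over $F$, then they all come from one element of $F$.
\end{lem}
\begin{proof}
After scaling, write $f_\eta=\sum_{j\ge0}f_j\tau^j$ with $\tau=t^{1/m}$ and $f_j\in k'(u)$. Let $P$ be a differential polynomial in $d/du$, of minimal order and then minimal degree, that vanishes at $f_\eta$. We may assume that its coefficients lie in $k'[u][[\tau]]$. Its linearization at $f_\eta$ has the form $\tau^d(P_0+O(\tau))$ with $0\ne P_0\in k'(u)[d/du]$. For $j>d$, Taylor's formula shows that $-P_0f_j$ is the coefficient of $\tau^{j+d}$ in $P(\sum_{i<j}f_i\tau^i)$. So a finite pole of $f_j$ is a singularity of $P_0$ or a pole of an earlier $f_i$. Hence the poles of all $f_j$ lie in one finite set, and almost all $f_W$ are bounded analytic functions.

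By Weierstrass preparation, the other $f_W$ have finitely many poles, all at $\Kb$-points. After subtracting an element of $F$, we may assume that all $f_W$ are bounded analytic and that one of them has a zero. Suppose that the family is nonzero, and scale it so that $\max_\eta|f_\eta|=1$. Then $|f_W|\le1$ for all $W$. If $|f_\eta|=1$, the reduction of $f_\eta$ therefore has no pole on $\PP^1(\kb)$, so it is a nonzero constant. It follows that $|f_W|=1$ identically on all adjacent components, and hence at all neighboring vertices. By connectedness no $f_W$ has a zero, which is a contradiction.
\end{proof}

\section{The parameterized Galois groups over $k((t))(x)$}\label{s5}

\begin{thm}\label{main}
A linear differential algebraic group $\G\le\GL_n$ over $K=k((t))$ is a parameterized Galois group over $K(x)$ if and only if some twist of $\G$ is the group of a chain.
\end{thm}
\begin{proof}
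Sufficiency follows from Theorem \ref{sufficient} and Lemma \ref{twist}\,b).

For necessity, let $Y_0$ be the power series solution of a given equation with $Y_0(x_0)=1$, at a nonsingular point $x_0\in\Q$. By Lemma \ref{twist}\,a), it suffices to prove that $\G=\Gal(Y_0/F)$ is the group of a chain. Choose a vertex set as in Proposition \ref{local}\,b), such that $Y_0\in\GL_n(F_{W_0})$ for the disc $W_0$ containing $x_0$.

\medskip\noindent\emph{Step 1: Markings.}
Consider the connected chains whose group is contained in $\G$. By Lemma \ref{chains}, their groups form a directed family. Let $\Hc^{c}$ be the closure of its union. A \emph{marking} of a solution $Y$ is a matrix $g=c\gamma$, with $c\in\GL_n(\Kb)$ and $\gamma$ the endpoint of such a chain, for which
\[\Gal(Y/F)=g\G g^{-1}.\]
For instance, $1$ marks $Y_0$. By Lemma \ref{chains}\,a), $\Hc^c$ and $g\Hc^c$ are defined over $\Kb$. If $g$ marks $Y$, the following rules hold.
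\begin{enumerate}[(M1)]
\item For $c_1\in\GL_n(\Kb)$, the matrix $c_1g$ marks $Yc_1^{-1}$.
\item Let $N$ be a $\Kb$-point of $\Lie\Gal(Y/F)$. Then $g^{-1}C(N)g\le\Hc^c$. If moreover $(C(N),g')$ is an elementary pair and $Y\xrightarrow{g'}Y'$ over $F$, then $g'g$ marks $Y'$.
\end{enumerate}
Rule (M1) is clear. For (M2), use Lemma \ref{CN} and append $(c^{-1}C(N)c,c^{-1}g'c)$ to the chain, taking $g'=1$ for the first assertion.

A \emph{symmetry} of $Y$ is an $F$-linear derivation or automorphism of an overfield containing $Y$ that commutes with $\del$ and $\delta$. If $D$ is such a derivation, then $Y^{-1}DY$ is a $\Kb$-point of $\Lie\Gal(Y/F)$.

Let $Y=Qe^\Phi$ be exponential over $L$, with exponents in $\Theta$. Each homomorphism $\mu\colon\Theta\to\Z$ gives a symmetry $D_\mu$ that kills $L$ and sends $e^\varphi$ to $\mu(\varphi)e^\varphi$. The common kernel of the $D_\mu$ in $L(e^\Theta)$ is $L$. For $a\in\Kb$ we have
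\[Y\xrightarrow{g'}Qe^{\Phi-a\mu(\Phi)}\quad\text{over }L,\]
with $g'$ a value of $\exp(a\mu(\Phi))$. Since $Y^{-1}D_\mu Y=\mu(\Phi)$, rule (M2) applies. By iteration, markings pass back and forth between $Y$ and $Qe^{\Phi-\kappa(\Phi)}$ for every homomorphism $\kappa\colon\Theta\to\Kb$. We call this \emph{renormalizing}.

\medskip\noindent\emph{Step 2: A solution at each vertex.}
Take the decomposition of Proposition \ref{local}\,a) at $\eta$, with gauge matrix $Q$, and embed $R$ in some $k'[[u-u_0]]$. Let $X$ be the fundamental matrix of $\bigoplus B_j$ with $X(u_0)=1$. Let $\Phi$ be the diagonal matrix of the primitives of the $\omega_j$ that vanish at $u_0$. Let $\Lc_\eta\subseteq k'((u-u_0))$ be generated over $k'\Frac R$ by the coefficients of the powers of $t$ in $X$ and $\Phi$.

A logarithmic $u$-derivative has no polar part, so the entries of $\Phi$ generate an independent group. Thus $Y_\eta=QXe^\Phi$ is exponential over $\Lc_\eta\pu$. The same construction gives a solution that is exponential over $F_W$ for almost all $W$.

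The field $\Lc_\eta$ is an increasing union of ordinary Picard--Vessiot extensions of $k'\Frac R$, as one sees by truncating in $t$. By variation of constants, it arises from the Picard--Vessiot extension generated by $X|_{t=0}$ by successively adjoining primitives. So the algebraic closure $\Mc_\eta$ of $k(u)$ in $\Lc_\eta$ is finite over $k(u)$. The Lie algebra of the proalgebraic Galois group of $\Lc_\eta$ acts by derivations $D$ commuting with $d/du$, and their common kernel is $\Mc_\eta$. Extend them coefficientwise to $\Lc_\eta\pu$, and set $De^\varphi=(D\varphi)e^\varphi$. These are symmetries of $Y_\eta$. Together with the $D_\mu$, they have common kernel $\Mc_\eta\pu$.

\medskip\noindent\emph{Step 3: A solution on each component.}
Take \eqref{normal} over a finite Galois extension $F'_W$ of $F_W$, with $N_s$ diagonal. Adjoin $w=\log z$, with $\del w=\del z/z$ and $\delta w=\delta z/z$. Since $dz/z$ has a nonzero residue, $w$ is transcendental and $L_W=F'_W(w)$ is an overfield.

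The entries of $\Psi=\Phi+wN_s$ lie in $E=F'_W+\Kb w$. Let $E_0\subseteq E$ be the $\Q$-space of those $\psi$ for which a nonzero integer multiple of $\del\psi$ is a logarithmic derivative in $F'_W$. Choose a complement $E_1$ that is stable under $\Gal(F'_W/F_W)$, acting trivially on $w$. Write $\Psi=\Psi_0+\Psi_1$ accordingly. After enlarging $F'_W$, we can absorb $\Psi_0$ into the gauge matrix. This gives a solution
\[Y_W=Q\exp(wN_n)e^{\Psi_1},\qquad Q\in\GL_n(F'_W),\]
where $\Psi_1$ commutes with $N_n$.

The conjugates of the entries of $\Psi_1$ generate a Galois-stable group $\Theta\subseteq E_1$. It is independent over $L_W$, as one sees by taking leading coefficients in $w$ and then norms. So $Y_W$ is exponential over $L_W$. It has the following symmetries on $L_W(e^\Theta)$:
\begin{itemize}
\item the derivations $D_\mu$;
\item the derivation $D=d/dw$, with $De^\psi=(D\psi)e^\psi$;
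\item the finite group $\Gamma_W=\Gal(F'_W/F_W)$, with $\sigma e^\psi=e^{\sigma\psi}$.
\end{itemize}
Their common invariants are $F_W$. By Step 2, we may take $\Gamma_W=1$ for almost all $W$. We also take $Y_{W_0}=Y_0$.

Suppose that $W=\{|t^\alpha|<|z|<1\}$. At its inner end we use instead the solution $Y'_W$ obtained by replacing $w$ by $w'=\log(z/t^\alpha)$. It has the same properties. The substitution $w\mapsto w'+\alpha\log t$ gives $Y_W\xrightarrow{g'}Y'_W$ over $F_W$. Here $g'$ is a value of $\exp(\alpha\log t\cdot N_W)$, and
\[N_W=N_n+D\Psi_1=Y_W^{-1}DY_W.\]
By (M2), markings pass between the two ends.

\medskip\noindent\emph{Step 4: Comparing adjacent solutions.}
Let $W$ be adjacent to $\eta$, with local parameter $v$, and write $Y_W$ for the solution at this end. Let $\iota$ be any of the finitely many embeddings of $\Mc_\eta$ over $k'(u)$ into the field of Puiseux series in $v$ over $\kb$.

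We construct a differential field $\Lc\supseteq k'((v))\iota(\Mc_\eta)$ whose constants are finite over $k$. First, $\iota$ extends to $\Lc_\eta\to\Lc$ for a suitable $\Lc$. Indeed, the Picard--Vessiot extension generated by $X|_{t=0}$ requires only a finite extension of constants, and the subsequent primitives require none. Next, after a finite extension of $\Lc$, the embedding of $F_W$ extends to $F'_W\to\Lc\pu$. Finally, the argument of the logarithm $w$ has absolute value $1$ at $\eta$. Write it as $z_0(1+f)$, with $z_0\in\kb(u)$ and $|f|<1$. Adjoining $\log z_0$ to $\Lc$, we obtain $L_W\to\Lc\pu$.

In the space of polar parts of elements of $\Lc\pu$, choose a $\Q$-complement to those lying in $\Kb$. Renormalize $Y_\eta$ and $Y_W$ so that the polar parts of all their exponents lie in this complement. These polar parts generate an independent group $\Theta'$ over $\Lc\pu$.

For $\varphi$ in a basis of either exponent group, write $\varphi=\varphi_-+\varphi_0+\varphi_+$ according to the sign of the exponent of $t$. Adjoin the finitely many $\exp(\varphi_0)$ to $\Lc$, and map
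\[e^\varphi\longmapsto e^{\varphi_-}\exp(\varphi_0)\exp(\varphi_+).\]
The resulting homomorphisms of group algebras commute with $\del$ and $\delta$. They are injective by $\del$-simplicity. Both solutions now lie in the overfield $\Lc\pu(e^{\Theta'})$, so they differ by a matrix in $\GL_n(\Kb)$. By (M1), markings pass in both directions between $Y_\eta$ and $Y_W$.

\medskip\noindent\emph{Step 5: Density.}
Start with the marking $1$ of $Y_0$. Pass it outwards through the tree by Steps 3 and 4, choosing one $\iota$ for each adjacent pair. This marks all the solutions constructed above. In addition, for every adjacent pair $(\eta,W)$ and every $\iota$, pass the marking of $Y_\eta$ to an \emph{auxiliary} marking of $Y_W$.

Only finitely many of all these markings $g$ belong to a solution $Y_W$ with $\Gamma_W\ne1$. Let $S$ be the finite set of the corresponding elements $g^{-1}hg$, where $h=Y_W^{-1}\sigma(Y_W)$ and $\sigma\in\Gamma_W$. Each $h$ lies in $\GL_n(\Kb)$ and has finite order. Let $\Hc\le\G$ be the closed subgroup generated by $\Hc^c$ and $S$. It is defined over $\Kb$, because the cosets $g\Hc^c$ are. Write $\Hc$ as the stabilizer of a line $\lf$ in a representation $\rho$.

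To a solution $Y$ with marking $g$ attach the line
\[\lambda(Y,g)=\rho(Y)\rho(g)\lf.\]
The line $\rho(g)\lf$ is defined over $\Kb$ and has stabilizer $g\Hc g^{-1}$. By (M2) and the choice of $S$, the symmetries listed in Steps 2 and 3 leave $\lambda(Y,g)$ invariant. So the line $\lambda_\eta$ at a vertex is defined over $\Mc_\eta\pu$. Likewise, the lines on $W$, including the auxiliary ones, are defined over $F_W$. By \eqref{transport}, these lines are unchanged by renormalization and by passage between the ends of an annulus. They are also unchanged by (M1). Hence lines related by Step 4 coincide in $\Lc\pu$.

In particular, $\iota(\lambda_\eta)$ is defined over $F_W$ for every adjacent $W$ and every $\iota$. So the coefficients of the powers of $t$ in the affine coordinates of $\lambda_\eta$ generate a finite extension of $\kb(u)$ that is unramified everywhere. Such an extension is trivial, and thus $\lambda_\eta$ is defined over $F_\eta$.

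The affine coordinates of these lines are $\del$-algebraic over $F$, since $\rho(Y)$ satisfies a linear $\del$-equation over $F$. By Lemma \ref{glue}, the line $\lambda(Y_0,1)=\rho(Y_0)\lf$ is defined over $F$. By \eqref{line}, $\G$ stabilizes $\lf$. Therefore $\G=\Hc$.

\medskip\noindent\emph{Step 6: Finiteness.}
Being a parameterized Galois group over $U(x)$, the group $\G$ is differentially finitely generated \cite{Dre}. By Lemma \ref{frattini}\,b), it is generated as a closed subgroup by $S$ and the group of one connected chain. Let $g^{-1}hg\in S$, with $g=c\gamma$. Appending $(\langle c^{-1}hc\rangle,1)$ to the chain with endpoint $\gamma$ gives a chain whose group lies in $\G$ and contains $g^{-1}hg$. By Lemma \ref{chains}\,b), $\G$ is the group of a chain.
\end{proof}

\begin{ex}\label{example}
Let $V_m$ be the span of $1,\log t,\dots,(\log t)^m$ over the constants of $U$. Let $\G^{(m)}\le\GL_2$ be the group of affine maps $y\mapsto cy+v$ with $c\ne0$, $\delta c=0$ and $v\in V_m$. It is defined over $K$ and differentially finitely generated, so it occurs over $U(x)$. We show that it occurs over $k((t))(x)$ if and only if $m\le1$.

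Let $T$ be the group of homotheties about $0$ with constant ratio, and $B$ the group of constant translations. Both have the form $C(N)$, and they generate $\G^{(0)}$. The chain $(T,1)$, $(B,\,y\mapsto y-\log t)$, $(T,1)$ has group $\G^{(1)}$. Thus $\G^{(1)}$ occurs, although its $\Kb$-points are not dense.

Conversely, let $g\G^{(m)}g^{-1}$ be a twist that is the group of a chain. The coset of the affine group through $g$ is defined over $K$, so it has a $K$-point. We may therefore assume that $g$ is affine. Call $\xi\in U^\times$ an exponential if $\delta\xi/\xi\in\Kb$. Let $E$ be the span over the constants of all $\xi(a+b\log t)$, with $\xi$ an exponential and $a,b\in\Kb$.

Each $C_i$ consists either of translations by constant multiples of an element of $\Kb$, or of homotheties with constant ratio about a point of $\Kb$. Write $(\gamma_ig)^{-1}$ as $y\mapsto\xi_iy+p_i$. Since $g\G^{(m)}$ is defined over $K$, the element $\xi_0$ is an exponential. By induction, every $\xi_i$ is an exponential and $p_i\in p_0+E$. So all the generators $(\gamma_{i-1}g)^{-1}C_i(\gamma_{i-1}g)$ of $\G^{(m)}$ preserve the closed set $p_0+V$, for some finite-dimensional $V\subseteq E$. Hence $V_m\subseteq E$. By the Kolchin--Ostrowski theorem, $\log t$ is transcendental over the field generated by the exponentials. Therefore $m\le1$.
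\end{ex}

\section{Linear algebraic groups as parameterized Galois groups}\label{s6}

\begin{cor}\label{lie}
Let $\G$ be a differentially finitely generated group over $K=k((t))$. Suppose that the $\Kb$-points of $\Lie\G$ are dense, and that every component of $\G$ contains a $\Kb$-point of finite order. Then $\G$ is a parameterized Galois group over $K(x)$.
\end{cor}
\begin{proof}
The groups $C(N)$ with $N\in(\Lie\G)(\Kb)$ generate a connected closed subgroup with Lie algebra $\Lie\G$. This subgroup is $\G^\circ$. By Lemma \ref{frattini}\,b), $\G$ is the group of a chain with all $g_i=1$.
\end{proof}

A similar statement holds over other fields. Its proof uses monodromy close to the identity, in the spirit of Kuranishi's construction of dense subgroups of Lie groups. The components are handled by the equivariant systems of \cite{MS02,Har}.

\begin{thm}\label{anyfield}
Let $(K,\delta)$ be any differential field. Let $\G$ be a differentially finitely generated group over $K$ such that $(\Lie\G)(K)$ is dense in $\Lie\G$. Suppose that $\G$ is connected, or that $K$ is algebraically closed and $\G=\G^\circ\Gamma$ for a finite group $\Gamma\le\G(K)$. Then $\G$ is a parameterized Galois group over $K(x)$.
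\end{thm}
\begin{proof}
Take $s$ as in Lemma \ref{frattini}\,a), whose proof does not involve $K$. Choose $N_1,\dots,N_d\in(\Lie\G)(K)$ such that the $M_i=j_s(N_i)$ form a basis of $\Lie\G_s$. Choose a prime $p$ such that $\sqrt p$ is not in the $\Q$-span of their eigenvalues. Let $K_0$ be the field of constants of $K$.

If $\G$ is connected, put $\Gamma=1$, $L=K_0(x)$, $P_i=i+\sqrt p$ and $f_i=2p/((x-i)^2-p)$. Otherwise $K_0$ is algebraically closed, and Riemann's existence theorem gives a Galois extension $L/K_0(x)$ with group $\Gamma$, unramified over $0$. In this case, choose unramified points $P_i$ of $L$ with distinct images in $K_0^\times$. Choose $f_i\in L$ with a simple pole at $P_i$, and with no other pole over $0$ or in the orbits of the $P_j$. In both cases we can arrange that $f_i\,dx$ has residue $\sqrt p$ at $P_i$.

Embed $L$ in $K_0((x))$, so that $\delta L=0$. For $\varepsilon\in\Q^\times$ put
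\[B=\varepsilon\sum_{i=1}^d\sum_{h\in\Gamma}h(f_i)\,hN_ih^{-1}\in(\Lie\G)(KL).\]
Let $X\in\GL_n(K[[x]])$ satisfy $\del X=BX$ and $X(0)=1$. For every $s'$, the matrix $j_{s'}(X)$ solves the system with matrix $j_{s'}(B)$, which lies in $\Lie\G_{s'}$. Hence $X$ is a point of $\G^\circ$, and $\Hc=\Gal(X/KL)\le\G^\circ$. Moreover, $\Hc_s$ is the ordinary differential Galois group of $j_s(B)$ \cite[Prop. 3.6]{CS}.

To compute its dimension, embed a finitely generated field of definition of these data in $\C$. For small $\varepsilon$, the system is nonresonant at $P_i$, and it becomes trivial at $\varepsilon=0$. So its monodromy along a fixed loop around $P_i$ is
\[\exp\big(2\pi\sqrt{-1}\,\varepsilon\sqrt p\,M_i(\varepsilon)\big),\]
where $M_i(\varepsilon)$ is conjugate to $M_i$ and tends to $M_i$ as $\varepsilon\to0$. By the choice of $p$, no integer combination of the eigenvalues of $\varepsilon\sqrt pM_i$ is a nonzero integer. Therefore $M_i(\varepsilon)$ lies in the Lie algebra of the Zariski closure of the monodromy group. For small $\varepsilon$, the $M_i(\varepsilon)$ are linearly independent. Thus $\dim\Hc_s\ge d$, and $\Hc_s=(\G^\circ)_s$.

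By Hilbert's Theorem 90, there is a $Z\in\GL_n(KL)$ with $h(Z)=Zh$ for all $h\in\Gamma$. Since $h(B)=h^{-1}Bh$, the matrix $Y=ZX$ solves an equation over $K(x)$. Extend the constants to $U$, and consider the PPV-extension generated by $Y$ and $L$. Every $h\in\Gamma$ is the restriction of an automorphism $\sigma$ of this extension. For any such $\sigma$,
\[Y^{-1}\sigma(Y)=X^{-1}h\,\sigma(X)\in h\G^\circ.\]
So $\Gal(Y/K(x))$ lies in $\G$, meets every component and contains $\Hc$. By the choice of $s$, it equals $\G$.
\end{proof}

\begin{cor}\label{algebraic}
Let $K$ be a field with a nonzero derivation, and let $\G$ be a linear algebraic group over $K$. Suppose that $K=k((t))$ with $\del/\del t$, or that $K$ is algebraically closed, or that $\G$ is connected. Then $\G$ is a parameterized Galois group over $K(x)$ if and only if $\G^\circ$ is perfect.
\end{cor}
\begin{proof}
Necessity follows from \cite[Thm. 1.1]{Sin}, after extending the constants to $U$. Conversely, let $\G^\circ$ be perfect. Then $\G$ is differentially finitely generated \cite[Section 3]{Sin}. As $\delta\neq0$, no nonzero differential polynomial vanishes on $K^d$, so $(\Lie\G)(K)$ is dense in $\Lie\G$. By \cite[Lemme 5.11]{BS}, some finite subgroup of $\G(\Kb)$ meets every component. Now apply Corollary \ref{lie} or Theorem \ref{anyfield}.
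\end{proof}

\begin{rem}
Extending the constants from $k(t)$ to $k((t))$ shows that the condition of Theorem \ref{main} is also necessary over $k(t)(x)$. For instance, the group $\G^{(2)}$ of Example \ref{example} does not occur over $\C(t)(x)$. We do not claim a classification of all linear differential algebraic groups that occur over that field.
\end{rem}

\end{document}
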